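# Reflection positivity violation in the massive Yang–Mills model without the loop expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** To decide whether the positivity violation of the gluon survives beyond perturbation theory, we study the $SU(N)$ massive Yang–Mills model on a lattice of dimension $D\ge3$, in the absolute Landau gauge and in infinite volume. We first show that, when the ratio $g/m$ of coupling to mass is small, the treatment of Gribov copies affects the gluon propagator only by $O(e^{-cm^2/g^2})$, uniformly in the volume. We then prove that in this region the exact two-point Schwinger function of the transverse gluon is negative on a long interval of times, and we determine its value there to leading order. Finally, we prove that reflection positivity of the multi-point functions is violated for every coupling and every mass. The last result includes pure Yang–Mills theory and the whole phase diagram of the gauge-scalar model.

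## I. Introduction

The absence of gluons from the physical spectrum is often attributed to the failure of *reflection positivity*, the Euclidean form of the positivity of the norm. In the Landau gauge, simulations show that the gluon Schwinger function becomes negative [1]. The same propagator is well described by the *massive Yang–Mills model*, which is the Landau-gauge limit of the Curci–Ferrari model [2,3].

Kondo, Watanabe, Hayashi, Matsudo and Suda [4] showed that the one-loop propagator of this model violates reflection positivity for any choice of the parameters. Their proof uses the complex poles and the negative spectral function found in [5]. They set the Gribov problem aside and remark that this step has no rigorous justification.

Related work does not close this gap. The massless ghost loop is known to make the spectral function negative at low frequency [6]. The propagator has been computed to two loops [7], and its leading infrared logarithm to all orders [8], but these are statements about a formal series. Complex singularities imply positivity violation if they are present [9], and the superconvergence argument [10] assumes the perturbative ultraviolet asymptotics.

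On the nonperturbative side, Zwanziger's bounds from the Gribov horizon [11] make the propagator vanish at zero momentum for $D=2$, but allow a nonzero value for $D\ge3$. The quenched character of gauge fixing has been proposed as the origin of the violation [12]. Rigorous weak-coupling limits of lattice Higgs models [13] yield the free Proca field, in which the effect is absent.

In this paper we prove the violation for the exact lattice measure, without assuming anything about the loop expansion or the analytic structure. Theorem 1 concerns the two-point function. It covers weak coupling at any mass, and large mass at any coupling. Theorem 2 concerns multi-point functions and covers all parameters. Both theorems hold at fixed lattice spacing; we do not construct a continuum limit.

Section II defines the model and states the results. In Sec. III we control the Gribov problem by comparison with a convex action. Sections IV and V contain the proofs of the two theorems, and Sec. VI discusses their scope. Two lattice loops are evaluated in the Appendix.

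## II. The massive Yang–Mills model in the absolute Landau gauge

### A. Definition of the model

We work on a periodic lattice with unit spacing, large side $L$ and $n=L^D$ sites, where $D\ge3$. The time coordinate is $x_0$. For complex matrices we put $X\cdot Y=2\,\mathrm{Re\,tr}\,X^\dagger Y$ and $|X|^2=X\cdot X$. The Lie algebra $\mathfrak g$ of $SU(N)$, $N\ge2$, has an orthonormal anti-Hermitian basis with $[T^a,T^b]=f^{abc}T^c$ and $[T^1,T^2]=T^3$.

For fields on sites, links or plaquettes, $(\cdot,\cdot)$ and $\|\cdot\|$ include the sum over the lattice. Let $d$ be the lattice exterior derivative, so that $(d\omega)_\ell=\omega_y-\omega_x$ on the link $\ell=(x,y)$. The Laplacian $\Box=dd^*+d^*d$ acts componentwise. Its inverse on fields of zero mean is $G$, extended by zero on constants. Since $D\ge3$, the diagonal value $G(0)$ is bounded uniformly in $L$.

Every element of the transverse space $\mathcal T=\{A:d^*A=0\}$ has the form

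$$A=d^*\sigma+\bar A,\qquad \sigma=G\,dA, \tag{1}$$

where $\bar A$ is the constant mode. Throughout, $c$ and $C$ denote positive constants independent of $L$.

For link variables $U_\ell\in SU(N)$ with plaquette products $U_p$, define

$$S_W=\tfrac12\sum_p|U_p-1|^2,\qquad E(U)=\sum_\ell e(U_\ell),\qquad e(V)=\tfrac12\,\mathrm{dist}(V,1)^2 .$$

Writing $U^h_\ell=h_xU_\ell h_y^\dagger$, the model is the probability measure proportional to $e^{-S}\prod_\ell dU_\ell$ with

$$S(U)=\frac1{g^2}\Big[S_W(U)+m^2\min_hE(U^h)\Big]. \tag{2}$$

This is a lattice form of the gauge-invariant extension of [4], with the absolute Landau gauge as reduction condition. We use the logarithmic definition of the gluon field [14].

For each $U$, choose by any measurable rule a minimizer $h$ equal to $1$ at the origin, and set $A_\ell=\log U^h_\ell$. Then apply a uniformly random translation and global color rotation. We denote the law of $A$ by $\mu$. Since $A$ is bounded, $\mu$ has limit points as $L\to\infty$, which we call infinite-volume limits.

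### B. Reflection positivity and the Schwinger function

The transverse projector spoils the positivity of the full tensor propagator even for a free field. To exclude this trivial effect, we test positivity only on the linearized magnetic field

$$B(x)=(dA)_{12}(x).$$

Its free propagator is proportional to $(\hat p_1^2+\hat p_2^2)/(\hat p^2+m^2)$, with $\hat p_\mu=2\sin(p_\mu/2)$, and is reflection positive.

Let $\theta$ be the link reflection $x_0\to1-x_0$ or the site reflection $x_0\to2-x_0$. Reflection positivity requires

$$\langle\theta\mathcal O\;\mathcal O\rangle\ge0 \tag{3}$$

for every real polynomial $\mathcal O$ in the $B^a(x)$ with $x_0\ge1$. In particular, the Schwinger function

$$\Delta_B(t)=\langle B(0)\cdot B(te_0)\rangle$$

must be nonnegative, for odd and even $t$ respectively. It is the sum over spatial momenta of the transverse Schwinger function $\Delta(\mathbf p,t)$ considered in [4], with the nonnegative weight $\hat p_1^2+\hat p_2^2$. Hence $\Delta_B(t)<0$ implies $\Delta(\mathbf p,t)<0$ for some momenta.

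**Theorem 1.** *Fix $N\ge2$, $D\ge3$ and $m_0>0$. There are $c,C,\varepsilon_0>0$ such that, for $m\ge m_0$, $\varepsilon:=g/m\le\varepsilon_0$ and $t\ge1$,*

$$\limsup_{L\to\infty}\Big|\Delta_B(t)+\frac{a\,\varepsilon^4}{t^{2D}}\Big|\le C\Big(\frac{\varepsilon^4}{t^{2D+1}}+\varepsilon^2e^{-ct}+\varepsilon^5\Big),\qquad a=\frac{2N(N^2-1)}{\Omega_D^2}, \tag{4}$$

*where $\Omega_D$ is the area of the unit sphere in $\mathbb R^D$. Consequently, there are $c',C'>0$ such that every infinite-volume limit satisfies*

$$\Delta_B(t)\le-\frac{a\,\varepsilon^4}{2t^{2D}}<0\qquad\text{for}\quad C'\ln\frac1\varepsilon\le t\le c'\varepsilon^{-1/(2D)} . \tag{5}$$

**Theorem 2.** *Let $S$ be any gauge-invariant action that changes by a bounded amount, uniformly in $L$, when one link is changed. Define $\mu$ as above. In every infinite-volume limit, (3) fails both for the link reflection and for the site reflection.*

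Since $e$ is bounded, Theorem 2 applies to (2) for all $g>0$ and $m\ge0$. It also applies to the gauge-scalar model with a fixed-modulus scalar [15], at all couplings, once the scalar is integrated out.

### C. The Faddeev–Popov measure

Let $\mathcal D\subset\mathfrak g$ consist of the matrices whose eigenvalues differ by less than $2\pi$ in modulus. The exponential map is a diffeomorphism on $\mathcal D$, and $e(e^A)=|A|^2/2$ there. Every group element outside its image has at least two shortest logarithms.

For any choice $A$ of shortest logarithms of a configuration $V$, the first variation of length gives

$$E(V^{\exp s\omega})\le E(V)-s(d\omega,A)+O(s^2).$$

At a minimum, therefore, $d^*A=0$ for every such choice. Two choices differing on exactly one link cannot both be transverse. Thus a minimizer has $A\in\mathcal T$ and all $A_\ell\in\mathcal D$.

An infinitesimal gauge transformation changes $A$ by $-(K\,d\omega+Z\omega)$, where

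$$K(A_\ell)=\frac{\mathrm{ad}A_\ell}{2}\coth\frac{\mathrm{ad}A_\ell}{2},\qquad (Z(A)\omega)_\ell=\tfrac12[A_\ell,\omega_x+\omega_y].$$

The eigenvalues of $K$ are $(\alpha/2)\cot(\alpha/2)$ with $|\alpha|<2\pi$, so $K\le1$.

The Faddeev–Popov operator is $M=d^*(Kd+Z)$. For transverse $A$ it is the Hessian of $E$ along the orbit. It is symmetric and annihilates constants, and

$$(\omega,M\omega)=(d\omega,K\,d\omega)+\sum_\ell A_\ell\cdot[\omega_x,\omega_y]. \tag{6}$$

At a minimum $M\ge0$. Determinants and operator traces will be taken on site fields of zero mean.

Consider the map $(A,h)\mapsto(e^A)^{h^{-1}}$, with $A\in\mathcal T$, $A_\ell\in\mathcal D$ and $h=1$ at the origin. Its Jacobian is independent of $h$ by invariance of the Haar measure. Splitting link variations into transverse and longitudinal parts shows that it equals a constant times $|\det M|\prod_\ell J(A_\ell)$. Here

$$J(A)=\det\frac{\sinh(\mathrm{ad}A/2)}{\mathrm{ad}A/2}\in(0,1]$$

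is the Haar density. By the area formula, $\mu$ has a density on $\mathcal T$ proportional to

$$\rho(A)=\vartheta(A)\,\det M(A)\prod_\ell J(A_\ell)\,\exp\Big[-\frac{S_W(e^A)}{g^2}-\frac{\|A\|^2}{2\varepsilon^2}\Big]. \tag{7}$$

The factor $\vartheta$ is the probability that the copy $A$ is selected. Besides translation invariance, we use only three of its properties:

1. $0\le\vartheta\le1$.
2. $\vartheta=0$ unless $M\ge0$ and all $A_\ell\in\mathcal D$.
3. $\vartheta=1$ if $A$ is the unique absolute minimum on its orbit, up to global rotations.

Theorem 1 therefore also holds if one integrates over the whole first Gribov region.

### D. A convex set of absolute minima

Let $u\wedge v$ be a $\mathfrak g$-valued antisymmetric real-bilinear product of matrices. For a site field $u$, define the link field $I^u_\ell=u_x\wedge u_y$. On a plaquette with consecutive corners $1,2,3,4$,

$$(dI^u)_p=(u_1-u_3)\wedge(u_2-u_4). \tag{8}$$

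The curl is thus quadratic in $du$. This is the lattice form of the cancellation behind Wente's inequality [16].

The sum of $I^u$ over the links of one direction equals $\sum(u_x-\bar u)\wedge(du)_\ell$, which is at most $CL\|du\|^2$ by the Poincaré inequality. Together with (1), this gives

$$|(A,I^u)|\le C\big(\max_p|\sigma_p|+L|\bar A|\big)\|du\|^2\qquad(A\in\mathcal T). \tag{9}$$

We use two products. For $\mathfrak g$-valued $\omega$, the product is the commutator. For group-valued $h$, the product $h_x\wedge h_y$ is the orthogonal projection of $h_y^\dagger h_x$ onto $\mathfrak g$.

There is $\delta_1\in(0,1)$ such that, for $|A_\ell|\le\delta_1$ and all $h$,

$$e(h_xe^{A_\ell}h_y^\dagger)-e(e^{A_\ell})\ge A_\ell\cdot I^h_\ell+c\,|(dh)_\ell|^2 . \tag{10}$$

To see this, put $k=h_y^\dagger h_x$ and consider $e(ke^{A})-e(e^{A})-A\cdot k$. This function and its gradient vanish at $k=1$. For $A=0$ it equals $e(k)$, which has a unique and nondegenerate minimum. For small $A$, Taylor's theorem near $k=1$ and compactness elsewhere bound it below by $c|k-1|^2$.

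Define the convex, color-invariant set

$$\Lambda_\delta=\{A\in\mathcal T:\ |A_\ell|\le\delta\ \ \forall\ell,\quad|\sigma_p|\le\delta\ \ \forall p,\quad L|\bar A|\le\delta\}.$$

For small $\delta$ and $A\in\Lambda_\delta$, Eqs. (6), (9) and (10) give

$$E((e^A)^h)-E(e^A)\ge c\|dh\|^2,\qquad\tfrac12\Box\le M\le\tfrac32\Box . \tag{11}$$

Hence $\vartheta=1$ on $\Lambda_\delta$, with $\delta$ independent of the volume.

## III. Control of the Gribov problem for small $g/m$

In this section and the next, put $\lambda=m^{-2}\le m_0^{-2}$. All constants depend only on $N$, $D$ and $m_0$.

### A. A convex comparison action

Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and compactly supported in $(-1,1)$. For a small $\eta$ to be chosen, define $H$ by $H(0)=H'(0)=0$ and $H''(r)=\chi(r/\eta)$. Also put

$$f(x)=x+\chi(x)\,[\ln(1+x)-x],\qquad\hat K=1+\chi(|A_\ell|)(K-1).$$

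Then $H(r)\le r^2/2$, $f(x)\ge\ln(1+x)$ and $\hat K\ge K$, with equality for small arguments. Let $\hat M$ be $M$ with $K$ replaced by $\hat K$. For all $A\in\mathcal T$, define

$$X=G^{1/2}(\hat M-\Box)G^{1/2},\qquad\Gamma=-\mathrm{tr}f(X)-\sum_\ell\chi(|A_\ell|)\ln J(A_\ell),$$

$$\Phi(A)=\frac1{\varepsilon^2}\Big[\tfrac12\|A\|^2+\lambda\sum_pH(|U_p-1|)\Big]+\Gamma(A),\qquad U=e^A. \tag{12}$$

Where $\vartheta\ne0$ we have $0\le M\le\hat M$, and so $\det M\le\det\Box\,\exp\mathrm{tr}f(X)$. Using (11), and decreasing $\delta$ according to $\eta$, we obtain

$$\rho\le(\det\Box)\,e^{-\Phi}\ \text{ on }\mathcal T,\qquad\rho=(\det\Box)\,e^{-\Phi}\ \text{ on }\Lambda_\delta . \tag{13}$$

We next show that $\Phi$ is uniformly convex. Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. The operator $P=dG^{1/2}$ is an isometry, and

$$X=P^*\Xi,\qquad\Xi=Z(A)G^{1/2}+(\hat K-1)P. \tag{14}$$

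Let $\pi_\ell$ project onto the link $\ell$. The block $\pi_\ell\Xi$ depends only on $A_\ell$, vanishes at $A_\ell=0$, and has rank at most $N^2-1$. Its first and second derivatives are bounded, because $G(0)$ is bounded.

Denote derivatives of $X$ in directions $b,b'\in\mathcal T$ by subscripts. Summing over the blocks gives

$$\|X\|_2\le C\|A\|,\qquad\|X_b\|_2\le C\|b\|,\qquad\|X_{bb'}\|_1\le C\sum_\ell|b_\ell||b'_\ell| . \tag{15}$$

In an eigenbasis of the real symmetric operator $X$, with eigenvalues $x_i$, the Daleckii–Krein formula [17] reads

$$\partial_b\partial_{b'}\mathrm{tr}f(X)=\mathrm{tr}[f'(X)X_{bb'}]+\sum_{ij}f'[x_i,x_j]\,(X_b)_{ij}(X_{b'})_{ij}. \tag{16}$$

Here $f'[x,y]$ is the divided difference of $f'$. Since $f'$ and $f''$ are bounded, so is the Hessian of $\Gamma$.

The function $V\mapsto H(|V|)$ is convex, with gradient at most $\eta$. The map $A\mapsto U_p$ has bounded first and second derivatives, because $A$ is anti-Hermitian. The Hessian of $\sum_pH$ is therefore bounded, and is at least $-C\eta$. Choosing first $\eta$ and then $\varepsilon_0$ small, we find

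$$\mathrm{Hess}\,\Phi\ge\frac1{2\varepsilon^2}. \tag{17}$$

Let $\hat\mu$ be the probability measure proportional to $e^{-\Phi}$ on $\mathcal T$. It is invariant under translations and color rotations.

### B. Comparison of the two measures

We use two standard results for a probability measure $\nu\propto e^{-V}$ on a Euclidean space, with $\mathrm{Hess}\,V\ge k>0$.

**Brascamp–Lieb inequality** [18]. The centered absolute moments of order $r\ge1$ of a linear function $(v,A)$ are at most those of a Gaussian of variance $\|v\|^2/k$. This remains true after conditioning $\nu$ on a convex set.

**Transport and logarithmic Sobolev inequalities** [19]. Any probability measure $\nu'$ can be coupled to $\nu$ so that

$$\mathbb E\|A'-A\|^2\le\frac2k\Big\langle\ln\frac{d\nu'}{d\nu}\Big\rangle_{\nu'}\le\frac1{k^2}\Big\langle\Big\|\nabla\ln\frac{d\nu'}{d\nu}\Big\|^2\Big\rangle_{\nu'}. \tag{18}$$

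The second inequality is needed only for smooth densities. If both measures are translation invariant, averaging makes the coupling translation invariant.

By color invariance, $A_\ell$ has mean zero under $\hat\mu$. Thus

$$\langle|A_\ell|^r\rangle_{\hat\mu}\le C_r\,\varepsilon^r . \tag{19}$$

The set $\Lambda_\delta$ is defined by at most $Cn$ constraints $|v(A)|\le\delta$, where $v$ is linear and color covariant. The components of each $v$ have bounded norm. Indeed, the squared norm is at most $G(0)$ for $\sigma_p$, and at most $L^{2-D}$ for $L\bar A$.

Impose these constraints one after another, in the spirit of the Khatri–Šidák inequality. At each step the measure has been conditioned on a convex, color-invariant set. The next $v$ therefore has mean zero and Gaussian moment bounds, so its constraint fails with conditional probability at most $Ce^{-c/\varepsilon^2}$. Hence

$$\hat\mu(\Lambda_\delta)\ge\exp\big(-Cn\,e^{-c/\varepsilon^2}\big).$$

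By (13), $d\mu/d\hat\mu\le1/\hat\mu(\Lambda_\delta)$. The first inequality in (18) now gives a coupling of $\mu$ and $\hat\mu$ with $\mathbb E|A_\ell-\hat A_\ell|^2\le Ce^{-c/\varepsilon^2}$ on each link. By the Cauchy–Schwarz inequality,

$$\big|\langle A_\ell\cdot A_{\ell'}\rangle_\mu-\langle A_\ell\cdot A_{\ell'}\rangle_{\hat\mu}\big|\le Ce^{-c/\varepsilon^2} \tag{20}$$

for all $\ell$, $\ell'$ and $L$.

The measure $\hat\mu$ does not depend on $\vartheta$. Thus *all prescriptions satisfying properties 1–3 give the same gluon propagator up to exponentially small terms, uniformly in the volume.*

## IV. Negativity of the exact Schwinger function

### A. An exact identity

By (20), it suffices to prove Theorem 1 for $\hat\mu$. Averages in this section refer to $\hat\mu$ unless marked otherwise. Write

$$\Phi=\frac{(A,(1+\lambda\Box)A)}{2\varepsilon^2}+Y,\qquad Y=\frac{\lambda}{\varepsilon^2}W+\Gamma,$$

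$$W=\sum_p\big[H(|U_p-1|)-\tfrac12|(dA)_p|^2\big].$$

Near $A=0$ we have $\log U_p=(dA)_p+Q_p(A)+O(A^3)$, where $Q_p$ is the quadratic Baker–Campbell–Hausdorff term. Since $|e^F-1|^2=|F|^2+O(F^4)$ for $F\in\mathfrak g$, the expansion of $W$ starts with

$$W_3=\sum_p(dA)_p\cdot Q_p(A).$$

Each plaquette term of $W$ has bounded Hessian. Its gradient therefore differs from that of the corresponding term of $W_3$ by at most $C\sum_{\ell\in p}|A_\ell|^3$, for all $A$.

Let $w(x)$ be the kernel of $(1+\lambda\Box)^{-1}$. It satisfies $\sum_xw(x)=1$ and $0\le w(x)\le Ce^{-c|x|}$. Fix a color $a$, and let $b$ be $d^*$ of the field equal to $w(x)T^a$ on the $(1,2)$ plaquettes and zero on the others. Let $b'$ be the translate of $b$ by $te_0$, with $t\le L/2$. Both lie in $\mathcal T$, and

$$\partial_b\Phi=\varepsilon^{-2}B^a(0)+\partial_bY .$$

Applying $\langle\mathcal O\,\partial_b\Phi\rangle=\langle\partial_b\mathcal O\rangle$ once for $b$ and once for $b'$ gives

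$$\langle B^a(0)B^a(te_0)\rangle=\varepsilon^2(b,(1+\lambda\Box)b')-\varepsilon^4\langle\partial_b\partial_{b'}Y\rangle+\varepsilon^4\langle\partial_bY\,\partial_{b'}Y\rangle . \tag{21}$$

### B. Reduction to the ghost and gluon loops

**Local terms.** Four contributions to (21) couple $b$ and $b'$ only on neighboring links, with bounded coefficients. They are the first term, the Hessian of $W$, the Hessian of the Haar term, and the first term of (16). Together they are $O(\varepsilon^2e^{-ct})$.

**The ghost determinant.** Put $\zeta_\ell=\|XP^*\pi_\ell\|_2$. Then $\sum_\ell\zeta_\ell^2=\|X\|_2^2$, so (15), (19) and translation invariance give $\langle\zeta_\ell^2\rangle\le C\varepsilon^2$. Consequently,

$$r_b:=\sum_\ell|b_\ell|\,(|A_\ell|+\zeta_\ell)\qquad\text{satisfies}\qquad\langle r_b^2\rangle\le C\varepsilon^2 .$$

Let $X_b^0=P^*Z(b)G^{1/2}$ be the value of $X_b$ at $A=0$. Decomposing (14) into link blocks gives

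$$\|X_b-X_b^0\|_1+\|XX_b\|_1\le Cr_b . \tag{22}$$

Since $f''(0)=-1$ and $f'''$ is bounded, $|f'[x,y]+1|\le C(|x|+|y|)$. The double sum in (16) thus differs from $-\mathrm{tr}(X_bX_{b'})$ by at most $C\|XX_b\|_2\|X_{b'}\|_2$. By (15) and (22), its expectation is

$$-\mathrm{tr}(X^0_bX^0_{b'})+O(\varepsilon). \tag{23}$$

For the first derivative, write

$$\partial_b\,\mathrm{tr}f(X)=\mathrm{tr}X_b+\mathrm{tr}[(f'(X)-1)X_b].$$

The color trace gives $\mathrm{tr}X^0_b=0$, and $(f'(x)-1)/x$ is bounded. Using (22), and including the Haar term, we obtain

$$|\partial_b\Gamma|\le Cr_b . \tag{24}$$

**The Wilson action.** By (19), the $L^2(\hat\mu)$ norms of $\partial_bW$ and $\partial_b(W-W_3)$ are $O(\varepsilon^2)$ and $O(\varepsilon^3)$, respectively. With (24), the last term of (21) becomes

$$\lambda^2\langle\partial_bW_3\,\partial_{b'}W_3\rangle+O(\varepsilon^5). \tag{25}$$

Let $\mu_0$ be the Gaussian measure on $\mathcal T$ with covariance $\varepsilon^2(1+\lambda\Box)^{-1}$. The Hessian of $\Gamma$ is bounded and $\nabla\Gamma(0)=0$, so (19) gives $\langle\|\nabla Y\|^2\rangle\le Cn$. By (18), $\hat\mu$ and $\mu_0$ have a coupling with $\mathbb E|\hat A_\ell-A^0_\ell|^2\le C\varepsilon^4$.

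By Hölder's inequality, the expectations of any quartic monomial in the two measures differ by $O(\varepsilon^5)$. The coefficients of the quartic polynomial in (25) have a uniformly bounded absolute sum. We may therefore evaluate (25) in $\mu_0$.

### C. Completion of the proof and comparison with perturbation theory

Collecting these estimates and summing over colors, we have, uniformly in $L$ and $t\le L/2$,

$$\Delta_B(t)=\varepsilon^4\big[-T_{\rm gh}(t)+\lambda^2T_{\rm gl}(t)\big]+O(\varepsilon^5+\varepsilon^2e^{-ct}), \tag{26}$$

where

$$T_{\rm gh}=\sum_a\mathrm{tr}(X^0_bX^0_{b'}),\qquad T_{\rm gl}=\varepsilon^{-4}\sum_a\langle\partial_bW_3\,\partial_{b'}W_3\rangle_{\mu_0}.$$

These two quantities do not depend on $\varepsilon$. The Appendix shows that they converge as $L\to\infty$, and that the limits obey

$$T_{\rm gh}(t)=a\,t^{-2D}+O(t^{-2D-1}),\qquad T_{\rm gl}(t)=O(t^{-2D-1}). \tag{27}$$

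This proves (4). For $C'$ large and $c'$ small, each error term in (4) is at most $a\varepsilon^4/(6t^{2D})$ on the interval in (5). This completes the proof of Theorem 1. For small $\varepsilon$ the interval contains both even and odd times, so both kinds of reflection positivity fail.

The constant $a$ can be checked against the continuum calculation in $D=4$. The one-loop inverse propagator contains the term $(g^2N/192\pi^2)\,p^2\ln p^2$ [4,8]. It contributes $-g^2N/(24\pi^4m^4|x|^6)$ to the propagator in position space. Applying $-(\partial_1^2+\partial_2^2)$, and multiplying by $g^2(N^2-1)$ for our normalization and the color sum, gives

$$-\frac{N(N^2-1)\,g^4}{2\pi^4m^4t^8}.$$

This agrees with (4), since $\Omega_4=2\pi^2$.

## V. Positivity violation for arbitrary parameters

We now prove Theorem 2. The Gribov horizon forbids a large magnetic flux from persisting for a long time, although such a flux does occur for a short time. We show that these two facts are incompatible with (3). The first step uses the trial-function method of [11], and the last is a form of the multiple-reflection argument of [20].

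### A. A bound from the Gribov horizon

Let $R\ge4$ be an integer. Put $s_k(y)=\sin(k\pi y/R)$ for $0\le y\le R$, and $s_k=0$ otherwise. In the $(1,2)$ plane, define

$$u=s_1(x_1)s_2(x_2),\qquad v=s_2(x_1)s_1(x_2),\qquad j_\ell=u_xv_y-v_xu_y .$$

The functions $u$ and $v$ are Dirichlet eigenfunctions of the square with the same eigenvalue. Hence $j$ is divergence free. Being finitely supported in the plane, it is $d^*$ of a finitely supported plaquette field.

Let $\varphi_\mu=(2/R)^{1/2}s_1(x_\mu)$, so that $\sum_{x_\mu}\varphi_\mu^2=1$. Define

$$\Psi(t)=\sum_{\ell}\Big(\prod_{\mu\ge3}\varphi_\mu^2\Big)\,j_\ell\,A^3_\ell ,$$

where the sum runs over the links of directions $1$ and $2$ at time $t$. By the preceding remark, $\Psi(t)$ is a finite linear combination of the $B^3(x)$ with $x_0=t$.

Insert $\omega=(vT^1+uT^2)\prod_{\mu\ne1,2}\varphi_\mu$ into (6). It is a Dirichlet eigenfunction with eigenvalue at most $(D+3)\pi^2/R^2$, and $\|\omega\|^2=R^2/2$. Since $M\ge0$ and $K\le1$, we obtain

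$$\sum_{t=1}^{R-1}\varphi_0(t)^2\,\Psi(t)\le\gamma:=\frac{(D+3)\pi^2}{2} \tag{28}$$

with probability one. This is a closed condition on finitely many links, so it holds in every infinite-volume limit. In particular, $\Psi$ cannot exceed $\gamma$ at $R-1$ consecutive times.

### B. Large flux on two consecutive time slices

We show that, for a suitable $R$,

$$\mu\big(\Psi(1)\ge\gamma+1,\ \Psi(2)\ge\gamma+1\big)\ge p_0>0 \tag{29}$$

for all large $L$, with $p_0$ independent of $L$. The difficulty is that gauge fixing is nonlocal.

Let $\varsigma(x_0)$ have period four and take the values $1,1,-1,-1$ at $x_0=1,2,3,4$. Consider the wave whose only nonzero component is

$$A^{\rm w}_1(x)=-\delta_2\,\varsigma(x_0)\cos(\pi x_2/R)\,T^3,\qquad0<\delta_2\le\delta_1 .$$

Summing $\varsigma$ in time shows that $A^{\rm w}=d^*\sigma^{\rm w}$, where $\sigma^{\rm w}$ lives on the $(0,1)$ plaquettes and $|\sigma^{\rm w}|\le2\delta_2$ for every $R$.

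Using $s_2(y)=2s_1(y)\cos(\pi y/R)$, we find that this wave has flux

$$\Psi(t)=\tfrac14\,\delta_2\,\varsigma(t)\,R\,k_R,$$

$$k_R=\sum_{y=0}^{R-1}2s_1(y)s_1(y+1)\Big[\cos\frac{\pi y}R-\cos\frac{\pi(y+1)}R\Big]. \tag{30}$$

As $R\to\infty$, $k_R\to\int_0^\pi2\sin^3z\,dz=8/3$.

Take a cube $\mathcal Q$ whose side $R'$ is a multiple of $4R$, and place the origin of the wave at its corner. Consider the event that, before gauge fixing, every link in $\mathcal Q$ is within distance $\tau$ of $\exp A^{\rm w}_\ell$. By the hypothesis on $S$, the conditional density of these links, given all the others, is bounded below. The event therefore has a probability bounded below independently of $L$ and of the position of $\mathcal Q$.

On this event, let $h$ be the selected absolute minimizer. Replacing $h$ by $1$ on $\mathcal Q$ cannot lower $E$. The links crossing the boundary contribute $O(R'^{D-1})$, and $e$ is Lipschitz. By (10),

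$$\sum_{\ell\subset\mathcal Q}\big[A^{\rm w}_\ell\cdot I^h_\ell+c\,|(dh)_\ell|^2\big]\le CR'^D\big(R'^{-1}+\tau\big).$$

Summation by parts and (8) bound the modulus of the first sum by $C\delta_2\sum_{\ell\subset\mathcal Q}|(dh)_\ell|^2+CR'^{D-1}$. Fix $\delta_2$ small enough, independently of $R$, that the first part can be absorbed. Then

$$\sum_{\ell\subset\mathcal Q}|(dh)_\ell|^2\le CR'^D\big(R'^{-1}+\tau\big). \tag{31}$$

Next fix $R$ so that (30) exceeds $\gamma+2$ at $t=1,2$. Divide $\mathcal Q$ into blocks of side $4R$, on each of which the wave is the same. By (31), in at least one block the sum of $|dh|^2$ is at most $C(4R)^D(R'^{-1}+\tau)$.

Finally, take $R'$ large and $\tau$ small. On that block, $h$ is then as close as we wish to a constant $h_*$, and the gauge-fixed field is as close as we wish to $h_*A^{\rm w}h_*^\dagger$. With a fixed positive probability, the random color rotation nearly undoes $h_*$. The flux in that block then exceeds $\gamma+1$ at both times.

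The cube can be placed anywhere and contains a fixed number of blocks. Averaging over translations therefore proves (29). Its event is closed, so (29) also holds in every infinite-volume limit.

### C. An observable of negative norm

Put $F_t=\max(\Psi(t)-\gamma,0)$. By (29), $\langle F_1F_2\rangle>0$. By (28), $F_1\cdots F_{R-1}=0$ almost surely. There is thus a largest $k\ge2$ for which

$$q:=\langle F\rangle>0,\qquad F:=F_1\cdots F_k .$$

The product $\theta F\;F$ involves $2k$ consecutive times for the link reflection, and $2k-1$ for the site reflection. Both numbers exceed $k$, so the product vanishes almost surely. Translation invariance gives $\langle\theta F\rangle=q$. Hence

$$\langle\theta(F-q)\,(F-q)\rangle=-q^2<0 .$$

The function $F$ is continuous in finitely many bounded variables $B^3(x)$ with $x_0\ge1$. Uniform approximation by a polynomial preserves the strict inequality. This proves Theorem 2.

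## VI. Conclusion and discussion

We have shown that the violation of reflection positivity found at one loop in [4] is a property of the exact lattice model, for every coupling and every mass. For small $g/m$ it is already visible in the two-point Schwinger function. There the ghost loop gives the leading negative term, and all higher orders, large fields and Gribov copies are bounded uniformly in the volume.

Theorem 2 also holds in both the confinement-like and the Higgs-like regions of the gauge-scalar model, as anticipated in [4] from the Fradkin–Shenker continuity. Gauge-invariant observables of that model are reflection positive [15]. The violation is thus a property of the gauge-fixed gluon field, and by itself it does not distinguish the two regions.

Several questions remain open. Theorem 1 does not cover pure Yang–Mills theory or the parameter values fitted to it, nor times beyond the interval (5). Theorem 2 covers all parameters, but its observable may have high degree, and its negative norm is not controlled as the lattice spacing goes to zero. Neither theorem decides whether the exact propagator has complex poles.

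## Appendix: Long-distance behavior of the ghost and gluon loops

Both loops are sums of second differences of $G$ against exponentially decaying kernels. On the torus these differences are uniformly bounded and converge pointwise, so the limit $L\to\infty$ follows by dominated convergence.

On $\mathbb Z^D$, the Green function has an asymptotic expansion in smooth homogeneous terms of degrees $2-D,-D,\dots$ [21]. Its leading term is

$$G_c(x)=\frac{|x|^{2-D}}{(D-2)\,\Omega_D}.$$

In particular, second differences of $G$ equal the corresponding derivatives of $G_c$ up to $O(|x|^{-D-1})$, and third differences are $O(|x|^{-D-1})$.

**The ghost loop.** Let $\omega$ be a Gaussian site field with covariance $G$ in each color, and put $q_b=\sum_\ell b_\ell\cdot[\omega_x,\omega_y]$. By (6) and Wick's theorem,

$$\mathrm{tr}(X_b^0X_{b'}^0)=\tfrac12\,\mathrm{Cov}(q_b,q_{b'}).$$

By (8), $q_b=\sum_xw(x)\,T^a\cdot[\xi_1(x),\xi_2(x)]$, where

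$$\xi_1(x)=\omega(x)-\omega(x+e_1+e_2),\qquad\xi_2(x)=\omega(x+e_1)-\omega(x+e_2).$$

Let $c_{ij}(z)$ be the covariance of one color component of $\xi_i(0)$ and $\xi_j(z)$. Since $\sum(f^{abc})^2=N(N^2-1)$,

$$T_{\rm gh}(t)=\frac{N(N^2-1)}2\sum_{x,x'}w(x)w(x')\,\det c(te_0+x'-x).$$

For $i,j\in\{1,2\}$ we have $\partial_i\partial_jG_c(te_0)=-\delta_{ij}/(\Omega_Dt^D)$. Therefore, for $|y|\le t/2$,

$$c_{ij}(te_0+y)=\frac{2\delta_{ij}}{\Omega_Dt^D}+O\Big(\frac{1+|y|}{t^{D+1}}\Big).$$

Larger $|y|$ contribute $O(e^{-ct})$. Since $\sum w=1$, the first estimate in (27) follows.

**The gluon loop.** As an operator on all link fields, the covariance of $\mu_0$ divided by $\varepsilon^2$ is

$$(1+\lambda dd^*)(1+\lambda\Box)^{-1}-dGd^* .$$

The first part decays exponentially. The quadratic polynomial $\partial_bW_3$ has mean zero by color invariance, so Wick's theorem joins $\partial_bW_3$ to $\partial_{b'}W_3$ by two covariances. Any term containing the first part is $O(e^{-ct})$.

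The second part vanishes when contracted with $dA$. Hence only the portion $\sum_p(db)_p\cdot Q_p(A)$ of $\partial_bW_3$ remains, and likewise for $b'$. The result is a sum of $(db)_p(db')_{p'}$ against products of two second differences of $G$.

At separation $z$, these products are $O(|z|^{-2D})$ and their differences are $O(|z|^{-2D-1})$. The field $db$ decays exponentially and sums to zero over the plaquettes of each orientation. The leading power therefore cancels, which gives the second estimate in (27).
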